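\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pk}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{The depth of frequently visited sites in the range of planar simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How deep inside the range of a planar simple random walk is its most visited site? We prove that after $n$ steps its distance to the nearest unvisited site is
$n^{1/4}\exp(-\chi_n\sqrt{(\log n)/128})$,
where $\chi_n$ converges in law to the length of a standard Gaussian vector in $\mathbb{R}^3$. We also find, for all $r\ge1$ simultaneously, the almost sure asymptotics of the maximal number of visits to a site within distance $r$ of an unvisited one. This joins Okada's $\log n$ law for the inner boundary to the Erd\H{o}s--Taylor $(\log n)^2$ law, with phase transitions at $r=n^{\sin(\pi/18)}$ and $r=n^{1/4}$. Finally, we obtain the joint spectrum of local time and depth, and solve two problems of Okada on sites with a prescribed unvisited set around them.
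\end{abstract}

\section{Introduction}
A site that a random walk has visited most often is called a favorite site. Let $M_0(n)$ be the number of visits to such a site by a simple random walk on $\Z^2$ up to time $n$. Erd\H{o}s and Taylor \cite{ET} conjectured, and Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved, that
\begin{equation}\label{ET}
M_0(n)\sim \pi^{-1}(\log n)^2\quad\text{a.s.}
\end{equation}
Okada \cite{O1} showed that the maximum drops to $\log n/\log2$ on the inner boundary of the range, that is, among visited sites with an unvisited neighbor. Favorite sites are therefore eventually interior points. This leaves open how far from the boundary they are, and how the order $\log n$ turns into $(\log n)^2$. In \cite[Open problems 1 and 2]{O2} he asked for the planar asymptotics when the unvisited neighbor is replaced by a fixed finite set, or by a set whose distance grows with $n$.

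We answer these questions. Call the distance from a site to the complement of the range its \emph{depth}. We show in Theorem \ref{T4} that the depth $\Delta_n$ of the favorite site satisfies
\[
\frac{\log\Delta_n-\frac14\log n}{\sqrt{\log n}}\ \Longrightarrow\ -\frac{\chi}{8\sqrt2},
\]
where $\chi$ is the length of a standard Gaussian vector in $\mathbb{R}^3$. For comparison, Dembo, Peres and Rosen \cite{DPR} proved that the largest disc contained in the range has radius $n^{1/4+o(1)}$. The favorite site is thus as deep as possible on the scale of exponents.

Theorem \ref{T1} gives the maximal local time at depth at most $r$, uniformly in $r$. For $r=n^{\beta/2}$ it is asymptotic to $\Phi(\beta)(\log n)^2/\pi$, where $\Phi$ is explicit and has three analytic pieces. Theorem \ref{T2} counts sites by local time and depth together. Theorem \ref{T3} settles both of Okada's problems with a single formula, valid for sets of bounded cardinality and arbitrary geometry.

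The upper bounds in the first three theorems come from a generating function for loops based at the frequently visited site. For the lower bounds we count crossings of annuli, as in \cite{DPRZ,R1}, and compare the counts with a Galton--Watson process, as in \cite{BK}. Our construction in finitely many generations adapts one for the Gaussian free field \cite{BDG,Dav}. The optimization at an intermediate scale follows the treatment of pairs of late points in \cite{late}.

For the limit law we prove that the crossing counts around the favorite site fluctuate like a Brownian excursion. This is the analogue of Chen's theorem \cite{Chen} on the path to the extremal particle of a branching random walk. We prove it by resampling the walk between two random scales, which does not require a limit law for $M_0(n)$. We then locate the scale at which the counts become too small to cover a disc. Here unvisited sites are produced by comparison with the free field, an idea of Ding \cite{Ding} that we use in the form given by Lupu \cite{Lupu} and Zhai \cite{Zhai}.

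Much more is known about frequently visited sites and unvisited sites separately. Scaling limits of these sets are obtained in \cite{Jego,AB}, and the number of simultaneous favorite sites in \cite{HLOZ}. Rosen \cite{R2} proved tightness for the thickest point of Brownian motion, which we use. Limit laws for planar cover times appear in the recent preprints \cite{LS,Zhou,DRZ}. To our knowledge, the distance between the two kinds of sites had not been determined.

\section{Framework and Main Results}
Let $(S_m)$ be a simple random walk on $\Z^2$ started at $0$. Put $R(n)=\{S_0,\dots,S_n\}$ and $K(n,x)=\sum_{m=0}^n1_{\{S_m=x\}}$. Let $D(x,r)=\{y\in\Z^2:|y-x|\le r\}$ and $T_A=\inf\{m\ge1:S_m\in A\}$, and let $\sigma(r)$ be the exit time from $D(0,r)$. For $r\ge1$ define
\[
\Delta(n,x)=\min_{y\notin R(n)}|y-x|,\qquad M(n,r)=\max\{K(n,x):\Delta(n,x)\le r\},
\]
\[
b(r)=\max_{0<|h|\le r}\frac1{-\log P(T_0<T_h)}.
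\]
The inner boundary is the set of sites of depth $1$. We have $b(1)=1/\log2$ and $b(r)\sim(4/\pi)\log r$; see (\ref{pot}). Let $\beta_*=2\sin(\pi/18)$, the root of $\beta^3-3\beta+1$ in $(0,1)$, and set
\[
\Phi(\beta)=\begin{cases}
\beta(1+\beta)(2-\beta),&0\le\beta\le\beta_*,\\[2pt]
\Big(\beta+\sqrt{\beta(1-\beta-\beta^2)/(1-\beta)}\Big)^2,&\beta_*\le\beta\le1/2,\\[2pt]
1,&\beta\ge1/2.
\end{cases}
\]
Put $\psi(\beta)=\Phi(\beta)/(2\beta)$ and $\psi(0)=1$.

\begin{thm}\label{T1}
Almost surely,
\[
\lim_{n\to\infty}\ \sup_{r\ge1}\left|\frac{M(n,r)}{\psi(2\log r/\log n)\,b(r)\log n}-1\right|=0 .
\]
In particular, $M(n,n^{\beta/2})\sim\Phi(\beta)(\log n)^2/\pi$ for every $\beta>0$.
\end{thm}

For $\alpha>0$ and $0<\beta<1$ let
\[
\Theta_n(\alpha,\beta)=\#\{x:K(n,x)\ge\alpha^2(\log n)^2/\pi,\ \Delta(n,x)\le n^{\beta/2}\},
\]
\begin{equation}\label{I}
I(\alpha,\beta)=\min_{s\ge0}\Big\{\frac{s^2}{1-\beta}+\frac{(\alpha-s)^2}\beta+\Big(\frac{s^2}\beta-\beta\Big)_+\Big\}.
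\end{equation}
The three terms are the costs of visiting a disc of radius $n^{\beta/2}$ often, of the extra visits to $x$, and of leaving some site of that disc unvisited. Explicitly,
\begin{equation}\label{I2}
I(\alpha,\beta)=\begin{cases}
\alpha^2,&\alpha\le\frac\beta{1-\beta},\\[3pt]
\frac{\beta^2}{1-\beta}+\frac{(\alpha-\beta)^2}\beta,&\frac\beta{1-\beta}\le\alpha\le\frac{\beta(2-\beta)}{1-\beta},\\[3pt]
\frac{\alpha^2}{\beta(2-\beta)}-\beta,&\alpha\ge\frac{\beta(2-\beta)}{1-\beta},
\end{cases}
\end{equation}
with minimizers $s=\alpha(1-\beta)$, $\beta$ and $\alpha(1-\beta)/(2-\beta)$ respectively. The function $I$ is continuous, strictly increasing in $\alpha$ and nonincreasing in $\beta$. It satisfies $I\ge\alpha^2$, and $I=1$ exactly when $\alpha^2=\Phi(\beta)$.

\begin{thm}\label{T2}
If $I(\alpha,\beta)<1$, then
\[
\lim_{n\to\infty}\frac{\log\Theta_n(\alpha,\beta)}{\log n}=1-I(\alpha,\beta)\quad\text{a.s.}
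\]
If $I(\alpha,\beta)>1$, then a.s. $\Theta_n(\alpha,\beta)=0$ for all large $n$.
\end{thm}

Next we prescribe the unvisited sites. Let $\mathcal H_m$ consist of the sets $H\subset\Z^2\setminus\{0\}$ with at most $m$ points such that $0$ lies in the infinite component of $\Z^2\setminus H$. Define
\[
b(n,H)=\frac1{-\log P(T_0<T_H\wedge\sigma(\sqrt n))}.
\]
Among the sites $x$ with $(x+H)\cap R(n)=\emptyset$, let $M_H(n)$ be the largest value of $K(n,x)$, and let $\Theta^H_n(\delta)$ count those with $K(n,x)\ge\delta\,b(n,H)\log n$.

\begin{thm}\label{T3}
Fix $m\ge1$ and $0<\delta<1$. For every deterministic sequence $H_n\in\mathcal H_m$,
\[
\frac{M_{H_n}(n)}{b(n,H_n)\log n}\to1,\qquad\frac{\log\Theta^{H_n}_n(\delta)}{\log n}\to1-\delta
\]
in probability. Both limits hold a.s. if $\#\{H_1,\dots,H_n\}=n^{o(1)}$.
\end{thm}

For a fixed nonempty $H$ we have $b(n,H)\to-1/\log P(T_0<T_H)$, which answers the first problem of \cite{O2} affirmatively. Varying $H_n$ gives the answer to the second. For example, suppose that $H_n$ has $j$ points and all distances in $H_n\cup\{0\}$ are $n^{\beta/2+o(1)}$, with $0<\beta<1$. Then (\ref{GR}) below gives
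\[
\frac{\pi M_{H_n}(n)}{(\log n)^2}\to\beta+\frac{\beta(1-\beta)}{\beta+j(1-\beta)}<1\quad\text{in probability}.
\]
It is suggested in \cite{O2} that the constraint should have no effect beyond the radius of the largest covered disc. We see that this is true of $M(n,r)$, but not of a prescribed set.

We return to favorite sites. Since $\Phi(\beta)<1$ for $\beta<1/2$, Theorem \ref{T1} and (\ref{ET}) bound their depth from below. The a.s. bound $\max_x\Delta(n,x)\le n^{1/4+o(1)}$ of \cite[Theorem 1.1]{DPR} then gives the following.

\begin{cor}\label{C1}
Almost surely, every favorite site at time $n$ has depth $n^{1/4+o(1)}$.
\end{cor}

\begin{thm}\label{T4}
Let $X_n$ be the favorite site at time $n$, ties being broken lexicographically. Then
\[
\frac{\log\Delta(n,X_n)-\frac14\log n}{\sqrt{\log n}}\ \Longrightarrow\ -\frac\chi{8\sqrt2},
\]
where $\chi$ has density $\sqrt{2/\pi}\,t^2e^{-t^2/2}$ on $(0,\infty)$.
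\end{thm}

We now fix notation for the proofs. In Sections 3 and 4, $L$ is a large integer and $e^{L-1}\le n\le e^L$. In Section 5, $L=\log n$. Put
\[
\lambda=(\log L)^2,\qquad\eta=e^{-\lambda/5},\qquad\Lambda=D(0,4Le^{L/2}),\qquad\tau=\sigma(e^{(L+\lambda)/2}).
\]
Note that $\eta$ decays faster than every power of $L$. By Doob's inequality the event
\[
\Gamma_L=\Big\{\max_{m\le e^L}|S_m|\le Le^{L/2}\Big\}
\]
has probability at least $1-L^{-2}$, and on it $n<\tau$.

The potential kernel $\pk$ vanishes at $0$, equals $1$ at its neighbors and is harmonic off $0$. For a constant $r_0\in(0,1)$,
\begin{equation}\label{pot}
\pk(x)=\frac1\pi\log\frac{|x|^2}{r_0^2}+O(|x|^{-2}),\qquad P(T_x<T_0)=\frac1{2\pk(x)};
\end{equation}
see \cite[Chapter 4]{LL}. Hitting probabilities of points and discs are computed by optional stopping of $\pk$. Let $r_k=r_0e^{k\lambda/2}$ and $D_k(x)=D(x,r_k)$. Thus $D_k(x)=\{x\}$ for $k\le0$, and $\pk=k\lambda/\pi+O(e^{-\lambda/2})$ on the inner and outer boundaries of $D_k(0)$ for $k\ge1$.

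For $k\ge0$, a \emph{$k$-excursion at $x$} runs from an entrance into $D_k(x)$ to the next exit from $D_{k+1}(x)$. The following one begins at the next entrance into $D_k(x)$. Let $Z_k(x)$ be their number and $K(x)$ the number of visits to $x$, both up to time $\tau$ unless stated otherwise. The \emph{heights} at $x$ are
\[
U_k(x)=\sqrt{\lambda Z_k(x)}\quad(k\ge0),\qquad U_{-1}(x)=\sqrt{\pi K(x)}.
\]
Constants $c,C$ may depend on fixed parameters but not on $L$. We write w.h.p. for ``with probability tending to one''.

\section{The upper bounds in Theorems \ref{T1}--\ref{T3}}

\begin{prop}\label{up}
Let $\eps>0$.

(i) For $\beta_0>0$, a.s. for all large $n$, $M(n,r)\le(1+3\beta_0)b(r)\log n$ for all $1\le r\le n^{\beta_0/2}$.

(ii) For $\alpha>0$ and $0<\beta<1$, a.s. for all large $n$, $\Theta_n(\alpha,\beta)\le n^{1-I(\alpha,\beta)+\eps}$.

(iii) Let $\delta>0$. For large $L$ and every $H\in\mathcal H_m$, the probability that $\Gamma_L$ holds and $\Theta_n^H(\delta)>e^{(1-\delta+\eps)L}$ for some $n\in[e^{L-1},e^L]$ is at most $e^{-\eps L/2}$.
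\end{prop}

A \emph{loop} is the walk from a site until its first return there. Let $\rho_+=2e^{(L+\lambda)/2}$. On $\Gamma_L$, every loop completed by time $n$ stays within distance $\rho_+$ of its base.

\begin{lem}\label{loop}
Let $\gamma=k\lambda/L$ lie in a compact subset of $(0,1)$, and let $r_{k-2}<|y|\le r_{k-1}$. For a loop at $0$, let $V$ be the number of $k$-excursions at $0$ that it begins after the initial one. Let $E_1$ be the event that the loop stays in $D(0,\rho_+)$, and $E_2$ the event that it also avoids $y$. Put $c_j=j/\gamma+1/(1-\gamma)$. Uniformly for $c_j-\theta$ in compact subsets of $(0,\infty)$,
\[
E[e^{\theta\lambda V/L};E_j]\le1-\frac\pi L\Big(\frac1\gamma-\frac1{\gamma^2(c_j-\theta)}+o(1)\Big),\qquad j=1,2.
\]
\end{lem}

\begin{proof}
The loop leaves $D_{k+1}(0)$ with probability $(\pi+o(1))/(\gamma L)$. From the outer boundary of that disc, the walk leaves $D(0,\rho_+)$ before entering $D_k(0)$ with probability $(1+o(1))\lambda/((1-\gamma)L)$.

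A $k$-excursion started on the boundary of $D_k(0)$ hits each of $0$ and $y$ with probability $(1+o(1))\lambda/(\gamma L)$. Having hit one, it hits the other with probability $O(\lambda/L)$. So it hits $\{0,y\}$ with probability $(2+o(1))\lambda/(\gamma L)$. By the strong Markov property, for $v\ge1$,
\[
P(V=v,E_j)\le\frac{\pi+o(1)}{\gamma L}\Big(1-(c_j+o(1))\frac\lambda L\Big)^{v-1}\frac\lambda{\gamma L}.
\]
Sum against $e^{\theta\lambda v/L}$ and add $P(V=0)=1-(\pi+o(1))/(\gamma L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
(i) The probability that $x$ is visited more than $t$ times before $y$ is at most $P(T_0<T_{y-x})^t$. Choose the least $t$ that makes this at most $e^{-(1+2\beta_0)L}$. There are $e^{(1+\beta_0+o(1))L}$ pairs with $x\in\Lambda$ and $|y-x|\le e^{\beta_0L/2}$. The Borel--Cantelli lemma gives the claim.

(ii) By (i), we may ignore sites of depth at most $n^{\beta_0/2}$ for a small $\beta_0$. Let $x$ be any other site counted by $\Theta_n(\alpha,\beta)$. There are an unvisited $y$ and a $k$ with $r_{k-2}<|y-x|\le r_{k-1}$ and $\gamma=k\lambda/L\in[\beta_0/2,\beta+o(1)]$. On $\Gamma_L$, the first $t=\lceil\alpha^2(L-1)^2/\pi\rceil-1$ loops at $x$ satisfy $E_2$ after translation. Let $\bar V$ be the sum of their variables $V$. By Lemma \ref{loop},
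\begin{equation}\label{gf}
E[e^{\theta\lambda\bar V/L};E_j\text{ for all $t$ loops}]\le\exp\Big\{-L\Big(\frac{\alpha^2}\gamma-\frac{\alpha^2}{\gamma^2(c_j-\theta)}+o(1)\Big)\Big\}.
\end{equation}
For fixed $x$ and $k$ there are $e^{(\gamma+o(1))L}$ choices of $y$. We consider the three cases of (\ref{I2}) for $I(\alpha,\gamma)$. In the first, use (\ref{gf}) with $j=1$, $\theta=0$. In the third, use $j=2$, $\theta=0$ and sum over $y$.

In the second case put $\theta_j=c_j-\alpha/\gamma^2$, so that $\theta_1\le0\le\theta_2$. On $\{\lambda\bar V\le\gamma^2L^2\}$ use $j=1$, and on its complement use $j=2$. Chebyshev's inequality gives the exponent
\[
\frac{\alpha^2}\gamma-\alpha+\theta_j\gamma^2=I(\alpha,\gamma)+(j-1)\gamma,
\]
and only the bound with $j=2$ has to be summed over $y$.

In all cases the probability is at most $e^{-(I(\alpha,\gamma)-o(1))L}\le e^{-(I(\alpha,\beta)-o(1))L}$. The events used depend on $n$ only through $L$. Sum over $k$ and $x\in\Lambda$, and apply Markov's inequality and the Borel--Cantelli lemma.

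(iii) Let $G(\rho,H)$ be the mean number of visits to $0$ before $T_H\wedge\sigma(\rho)$. Then $G\ge16/15$ and $b(\rho^2,H)=-1/\log(1-1/G(\rho,H))$. For $\rho=e^{(L-1)/2}$,
\[
G(\rho_+,H)-G(\rho,H)\le C\lambda P(\sigma(\rho)<T_H)\le C\lambda\,G(\rho,H)P(\sigma(\rho)<T_0).
\]
The last probability is $O(1/L)$. Hence $b(n,H)\sim b(\rho_+^2,H)$, uniformly in $H$ and $n$. On $\Gamma_L$, each site $x$ counted by $\Theta_n^H(\delta)$ therefore begins with $(\delta-o(1))b(\rho_+^2,H)L$ loops that avoid $x+H$ and stay in $D(x,\rho_+)$. This has probability $e^{-(\delta-o(1))L}$. Sum over $\Lambda$ and use Markov's inequality.
\end{proof}

\section{The lower bounds in Theorems \ref{T1}--\ref{T3}}
\subsection{Reduction of the lower bounds to key lemmas}

\begin{prop}\label{low}
Let $\eps>0$.

(i) If $I(\alpha,\beta)<1$, then a.s. $\Theta_n(\alpha,\beta)\ge n^{1-I(\alpha,\beta)-\eps}$ for all large $n$.

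(ii) If $0<\delta<1$, then a.s. $\min_{H\in\mathcal H_m}\Theta_n^H(\delta)\ge n^{1-\delta-\eps}$ for all large $n$.
\end{prop}

A \emph{pattern} is a sequence of sets $F=F_L\ni0$ of fixed cardinality, possibly defined along a subsequence, whose points are labelled so that
\[
d(h,h')=\lim_{L\to\infty}\min\{1,L^{-1}\log|h-h'|^2\}
\]
exists for $h\ne h'$. Put $d(h,h)=0$. For each $t\ge0$ the relation $d\le t$ is an equivalence, and we call its classes \emph{$t$-clusters}.

The first lemma reduces the problem to one excursion. In all three lemmas $k=\lfloor tL/\lambda\rfloor$, and a probability bound for an excursion is meant to hold conditionally on its first and last points, whatever they are.

\begin{lem}\label{boost}
There are events $\Omega_L\subset\Gamma_L$ with $\sum_LP(\Omega_L^c)<\infty$ such that the following holds. Let $F\subset D(0,2Le^{L/2})$ be a pattern, and let $t\in(0,1)$ not be a value of $d$. Suppose that a $k$-excursion at $0$ has a property $\mathcal P$ with probability at least $e^{-\gamma L}$, where $\gamma<1-t$. Then on $\Omega_L$, outside an event of probability at most $e^{-L^2}$, there are $e^{(1-t-\gamma-o(1))L}$ sites $x$ with disjoint discs $D_{k+1}(x)$ such that:
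\begin{itemize}
\item exactly one $k$-excursion at $x$ occurs before $\tau$, it ends before time $e^{L-1}$, and its translate by $-x$ has property $\mathcal P$;
\item $D_{k-1}(x+h)$ is not visited before $\tau$ if $h\in F$ and $d(0,h)>t$.
\end{itemize}
\end{lem}

\begin{lem}\label{one1}
Let $I(\alpha,\beta)<1$ and $\eps>0$, and let $t<1$ be close enough to $1$. With probability at least $e^{-(1-t)L/2}$, a $k$-excursion at $0$ has the following property. At least $e^{(1-I(\alpha,\beta)-\eps)L}$ sites of $D_k(0)$ are visited at least $\alpha^2L^2/\pi$ times and lie within distance $e^{\beta(L-1)/2}$ of an unvisited site of $D_k(0)$.
\end{lem}

\begin{lem}\label{one2}
Let $0<\delta<1$ and $\eps>0$, and let $H\cup\{0\}$ be a pattern with $H\in\mathcal H_m$. There are $t\in(0,1)$, not a value of $d$, and $\gamma<1-t$, $\kappa\ge0$ with $1-t-\gamma+\kappa\ge1-\delta-\eps$, such that a $k$-excursion at $0$ has the following property with probability at least $e^{-\gamma L}$. At least $e^{\kappa L}$ sites $y\in D_{k-1}(0)$ are visited at least $\delta\,b(e^L,H)L$ times, while $y+h$ is unvisited for all $h\in H$ with $d(0,h)<t$.
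\end{lem}

\begin{proof}[Deduction of Proposition \ref{low}]
Part (i) follows from Lemma \ref{one1} and Lemma \ref{boost} with $F=\{0\}$, because the local times in the discs $D_k(x)$ do not change during $[e^{L-1},e^L]$.

For (ii), delete from $H$ the points outside $D(0,2Le^{L/2})$. On $\Gamma_L$ this does not change $\Theta_n^H(\delta)$. We claim that for all large $L$ and all remaining sets $H$, the probability that $\Omega_L$ holds and $\Theta_n^H(\delta)<n^{1-\delta-2\eps}$ for some $n\in[e^{L-1},e^L]$ is at most $e^{-L^2}$. Otherwise a subsequence of counterexamples would form a pattern, contradicting Lemmas \ref{boost} and \ref{one2}. There are $e^{O(L)}$ such sets, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}--\ref{T3}]
Theorem \ref{T2} follows from Propositions \ref{up}(ii) and \ref{low}(i). Theorem \ref{T3} follows from Propositions \ref{up}(iii) and \ref{low}(ii), taking $\delta$ on either side of $1$ for the maximum. For its almost sure part, take a union bound over the $e^{o(L)}$ sets used up to time $e^L$.

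Theorem \ref{T2} gives $\pi M(n,n^{\beta/2})/(\log n)^2\to\Phi(\beta)$ a.s. for each $\beta\in(0,1)$. By monotonicity in $\beta$, continuity of $\Phi$ and (\ref{ET}), the convergence is uniform on $[\beta_0,\infty)$ for each $\beta_0>0$. For $r\le n^{\beta_0/2}$, let $h$ attain the maximum defining $b(r)$. Then
\[
\frac1{G(\sqrt n,\{h\})}\le\frac1{2\pk(h)}+\frac CL\le\frac{1+C\beta_0}{2\pk(h)}.
\]
Proposition \ref{low}(ii) therefore gives $M(n,r)\ge M_{\{h\}}(n)\ge(1-C\beta_0)b(r)\log n$ for all these $r$, with an absolute constant $C$. Combine this with Proposition \ref{up}(i) and let $\beta_0\to0$.
\end{proof}

\subsection{Preparations for the proof of Lemmas \ref{boost}--\ref{one2}}
For $x\in\Lambda$ and $-1\le k\le L/\lambda-1$ we have
\begin{equation}\label{tail}
P\Big(\max_{y\in D_{k-1}(x)}U_k(y)\ge u\Big)\le3\exp\Big(-\frac{u^2}{L-k\lambda+2\lambda}\Big).
\end{equation}
Indeed, between the starts of two $k$-excursions at such a $y$, the walk leaves $D(x,r_{k+1}-r_{k-1})$ and returns to $D(x,r_k+r_{k-1})$. Each such return fails to precede $\tau$ with probability at least $\lambda/(L-k\lambda+2\lambda)$. For $k=-1$, count returns to $x$ instead. The same argument and a union bound show that
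\begin{equation}\label{crude}
P\big(\text{some height with $k\lambda\le L$ exceeds $L^2$ by time }\sigma(e^{2L})\big)\le e^{-L^2}.
\end{equation}

Suppose that the discs $D_{k+1}(x)$ around certain sites are disjoint and do not contain the starting point. The \emph{reduced path} is obtained by replacing each $k$-excursion at these sites by one step from its first point to its last. Path weights factorize. Hence, given the reduced path, the excursions are independent walks conditioned on their end points. For a single site, let $\G_k(x)$ be the $\sigma$-field of the reduced path. Let $\nu_k$ be the law of a $k$-excursion, with free last point, started from the harmonic measure from infinity of its inner disc.

\begin{lem}\label{step}
Let $k\ge1$ and $y\in D_{k-1}(x)$. Consider a $k$-excursion at $x$ with given end points. The probability that its $(k-1)$-excursions at $y$ are exactly $\omega_1,\dots,\omega_j$, where $j\ge0$, is
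\[
(1+O(\eta))^{j+1}\,2^{-j-1}\prod_{i=1}^j\nu_{k-1}(\omega_i).
\]
\end{lem}

\begin{proof}
Let $A=D_{k-1}(y)$ and $B=\Z^2\setminus D_{k+1}(x)$. The excursion starts at a point $v$ with $|v-y|=r_k(1+O(e^{-\lambda/2}))$, and each $\omega_i$ ends at such a point. For these points, $P^v(T_A<T_B)=1/2+O(\eta)$. By the standard estimates for hitting and exit distributions \cite[Sections 6.3 and 6.6]{LL},
\begin{align*}
P^v(S_{T_A}=w)&=(1+O(\eta))\,\mathrm{hm}_A(w)&&\text{if }|v-y|\ge r_k/2,\\
P^v(S_{T_B}=w)&=(1+O(\eta))\,P^x(S_{T_B}=w)&&\text{if }|v-x|\le2r_k.
\end{align*}
Subtract the paths that first meet the other set. For $v$ as above this gives
\begin{align*}
P^v(T_A<T_B,\ S_{T_A}=w)&=(\tfrac12+O(\eta))\,\mathrm{hm}_A(w),\\
P^v(T_B<T_A,\ S_{T_B}=w)&=(\tfrac12+O(\eta))\,P^x(S_{T_B}=w).
\end{align*}
Multiply $j$ factors of the first kind, the weights of the $\omega_i$, and one factor of the second kind. Then divide by the probability of the prescribed last point.
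\end{proof}

Let $p_j(z,z')$ be the $j$-step kernel of the Galton--Watson process $Y$ with offspring probabilities $2^{-i-1}$, $i\ge0$.

\begin{lem}\label{GW}
Let $-1\le l<k\le L/\lambda$ and $y\in D_{k-1}(x)$. Take a $\G_k(x)$-measurable collection of $z$ of the $k$-excursions at $x$, with $u=\sqrt{\lambda z}\le L^2$. Count only excursions and visits contained in them. Given $\G_k(x)$, the following hold uniformly.

(i) Let $l\ge0$. Consider $Z_{k-1}(y),\dots,Z_l(y)$ together with the list of $l$-excursions at $y$. Each outcome with all counts at most $L^6$ has $1+o(1)$ times its probability for the process $Y$ started at $z$, followed by independent samples of $\nu_l$. Under both laws the remaining outcomes have total probability at most $e^{-L^4}$.

(ii) For $|\theta|\le\lambda^2$,
\[
E[e^{\theta(U_l(y)-u)};U_l(y)\le L^2]\le L^Ce^{\theta^2(k-l+1)\lambda/4}.
\]

(iii) If $u\le CL$, then w.h.p. $|U_l(y)-u|\le\lambda\sqrt{(k-l)\lambda}$.

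(iv) Let $z\ge1$, $l\ge0$ and $(k-l)\lambda\ge cL$. If $u'=\sqrt{\lambda z'}$ with an integer $z'\ge0$, and $u,u'\le CL$, then
\[
P(U_l(y)=u')\ge\exp\Big(-\frac{(u-u')^2}{(k-l)\lambda}-O(\sqrt L)\Big).
\]
\end{lem}

\begin{proof}
For $\phi>-1/(j+1)$,
\[
E(1+\phi)^{-Y_j}=\Big(1-\frac\phi{1+(j+1)\phi}\Big)^z\le\exp\Big(-\frac{z\phi}{1+(j+1)\phi}\Big).
\]
Chebyshev's inequality with $1+(j+1)\phi=\sqrt{z/z'}$, or its limit, gives
\begin{equation}\label{pup}
p_j(z,z')\le\exp\big(-(\sqrt z-\sqrt{z'})^2/(j+1)\big).
\end{equation}

(i) Apply Lemma \ref{step} successively, conditioning on $\G_k(x)$, $\G_{k-1}(y)$, and so on. The total error is $1+O(\eta L^7)$. By (\ref{pup}), $Y$ reaches $L^6/4$ within these generations with probability at most $e^{-cL^5}$. For the walk, consider the count preceding the first one above $L^6$. If it is at least $L^6/4$, the comparison just proved applies. If it is smaller, use Chernoff's bound and Lemma \ref{step}.

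(ii) For $l\ge0$, use (i), (\ref{pup}) and $\theta v-v^2/T\le\theta^2T/4$, and sum over the polynomially many values. For $l=-1$, note that the number of visits to $y$ in a $0$-excursion is geometric with mean $g=\lambda/\pi+O(\eta)$, independently of its last point. Hence $E[(1+\phi)^{-K(y)}\mid Z_0(y)]=(1+g\phi)^{-Z_0(y)}$. As above,
\[
P(K(y)=t\mid Z_0(y))\le\exp\big(-(\sqrt{Z_0(y)}-\sqrt{t/g})^2\big).
\]
This contributes one more factor $L^Ce^{\theta^2\lambda/4}$.

(iii) By (i) and Markov's inequality, $U_l(y)\le L^2$ w.h.p. Now apply (ii).

(iv) Let $j=k-l$ and $q=1/(j+1)$. Then $p_j(z,0)=(1-q)^z$, and for $z'\ge1$,
\begin{equation}\label{pex}
p_j(z,z')=\sum_{i\ge1}\binom zi\binom{z'-1}{i-1}q^{2i}(1-q)^{z+z'-2i}.
\end{equation}
If $\min(u,u')\le\sqrt L$, keep the term $i=1$. Otherwise keep $i=\lceil q\sqrt{zz'}\rceil$. Then $i^2/z$, $i^2/z'$ and $q^2(z+z')$ are all $O(\lambda)$. By Stirling's formula this term is at least $\exp(2q\sqrt{zz'}-q(z+z')-C\lambda)$. Conclude by (i).
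\end{proof}

We now construct sites whose heights follow a given function. Let $F$ be a pattern and $0\le t_-<t_+<1$, with all values of $d$ below $t_+$. If $t_->0$, assume that $F=\{0\}$. A \emph{profile} is a function $f(h,t)$ that is continuous and piecewise linear in $t\in[t_-,t_+]$, positive for $t_-<t<t_+$, and depends on $h\in F$ only through its $t$-cluster. Set
\[
\mathcal E(t)=\int_t^{t_+}\Big(1-\sum_{s\text{-clusters}}\big(\partial_sf(h,s)\big)^2\Big)ds .
\]

\begin{lem}\label{grow}
Let $k\lambda/L\to t_+$. Let $l=-1$ if $t_-=0$, and $l\lambda/L\to t_-$ otherwise. Take $z\ge1$ independent $k$-excursions at $x$ with given end points, where $\sqrt{\lambda z}=f(0,t_+)L+O(L^{3/4})$. For $\eps>0$ and large $L$, with probability at least $e^{(\min\mathcal E-\eps)L}$ they produce at least $e^{(\mathcal E(t_-)-\eps)L}$ sites $y\in D_{k-1}(x)$ with
\[
U_l(y+h)=f(h,t_-)L+O(L^{3/4})\quad\text{for all }h\in F,
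\]
and $U_l(y+h)=0$ whenever $f(h,t_-)=0$. These sites belong to a deterministic set whose discs $D_{l+1}(y)$ are disjoint.
\end{lem}

\begin{proof}
Choose levels $k=k_0>\dots>k_J\ge3$, with $J$ fixed and $k_i\lambda/L\to t_i$. We require $t_J=t_-$, $t_{i-1}-t_i<\eps/2$, and $k_J=l$ if $t_->0$. Each corner of $f$ is to occur among the $t_i$, and each positive value of $d$ twice. Call step $i$ \emph{long} if $t_i<t_{i-1}$, and \emph{short} otherwise.

The levels can be moved by $o(L/\lambda)$. We may thus arrange that, for each $i$, any two points of $F$ are either within $r_{k_i-3}$ or further apart than $r_{k_i+2}$, and that the resulting partition of $F$ changes only in short steps. Choose representatives $h$ of its classes, keeping them fixed in long steps.

Build a deterministic tree of sites with root $x$. In a short step the only child of $y$ is $y$. In a long step its children are $y+\mathcal C_i$, where $\mathcal C_i\subset D_{k_{i-1}-2}(0)$ is chosen so that the discs $D_{k_i+1}(v+h)$, for $v\in\mathcal C_i$ and representatives $h$, are disjoint. A greedy choice gives $\#\mathcal C_i=e^{(t_{i-1}-t_i+o(1))L}$. All the discs of one generation are disjoint, since they lie in the discs of their parents.

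Call a site $y$ of generation $i$ \emph{good} if $U_{k_i}(y+h)=f(h,t_i)L+O(L^{3/4})$ for all representatives, with value $0$ where $f$ vanishes and $i\ge1$. If $t_-=0$, append a last short step to level $-1$, in which every $h\in F$ is a representative.

Condition on the reduced path for all the discs of generation $i-1$. The numbers of good children of different parents are then independent, as are the excursions in different discs of one parent. Use Lemma \ref{GW}(iii) in short steps and (iv) in long steps. A good parent has on average at least
\[
\mu_i=e^{(\mathcal E(t_i)-\mathcal E(t_{i-1})-o(1))L}
\]
good children, and it has at most $Q=e^{\eps L/2}$ children.

Discard good children at random so that each conditional mean equals $\mu_i$. Let $N_i$ count the retained descendants of the root, and put $\Pi_i=\mu_1\cdots\mu_i$. The conditional variance of $N_i$ is at most $N_{i-1}Q\mu_i$. Hence $N_i/\Pi_i$ is a martingale of mean $1$ whose second moment is at most $1+Q\sum_j\Pi_j^{-1}$. The Paley--Zygmund inequality completes the proof.
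\end{proof}

\subsection{Proof of Lemmas \ref{boost}--\ref{one2}}

\begin{proof}[Proof of Lemma \ref{boost}]
Let $\Omega_L$ be the intersection of $\Gamma_L$ with the following events:
\begin{itemize}
\item[(a)] no site is visited more than $L^4$ times before $\tau$;
\item[(b)] $|S_{\lfloor e^{L-1}\rfloor}-S_{\lfloor e^{L-2}\rfloor}|>e^{(L-\lambda)/2}$;
\item[(c)] for each $0\le j\le L/\lambda-1$, at most $e^{L-\sqrt L/2}$ sites $y\in\Lambda$ have $U_j(y)>L^{3/4}$.
\end{itemize}
Their complements have summable probabilities, by (\ref{crude}), the local limit theorem, and (\ref{tail}) with Markov's inequality.

Let $k'=k+\lceil L^{3/4}/\lambda\rceil$, and let $h$ range over representatives of the $t$-clusters, including $0$. Consider the sites $x\in D(0,Le^{L/2})$ for which no disc $D_{k'+1}(x+h)$ contains $0$. Color them greedily with $e^{(t+o(1))L}$ colors, so that all these discs are disjoint within each color.

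Call $x$ \emph{eligible} if $Z_{k'}(x)\ge1$ and $U_{k'}(x+h)\le L^{3/4}$ for all representatives. By (a) and (c), $e^{(1-o(1))L}$ eligible sites are visited by time $e^{L-2}$. Some color therefore contains at least $N=e^{(1-t-o(1))L}$ of them, with $N$ deterministic. In each color retain the first $N$ eligible sites, if they exist, in order of first entrance into $D_{k'}(x)$. This selection is a function of the reduced path for that color. By (b), in some color the first excursions at all $N$ retained sites end before $e^{L-1}$.

Fix a color and condition on its reduced path. For a retained $x$, require that its first $k'$-excursion contain exactly one $k$-excursion, with property $\mathcal P$. Require also that the other $k'$-excursions at the sites $x+h$ contain no $k$-excursion. By Lemma \ref{GW}(i), (\ref{pex}) and the formula for $p_j(z,0)$, this has probability at least $L^{-2}e^{-\gamma L-CL^{3/4}}$, independently for different $x$. Since $\gamma<1-t$, Chernoff's bound and a union bound over the colors finish the proof.
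\end{proof}

\begin{proof}[Proof of Lemma \ref{one1}]
By continuity of $I$ we may increase $\alpha$ slightly, so it suffices to reach height $\alpha L+O(L^{3/4})$. Let $s$ be the minimizer in (\ref{I}). Then $0<s\le\alpha(1-\beta)<1-\beta$. Put
\[
A=1-\beta-\frac{s^2}{1-\beta}-\Big(\frac{s^2}\beta-\beta\Big)_+,\qquad B=\beta-\frac{(\alpha-s)^2}\beta .
\]
We have $A+B=1-I>0$. Also $A>0$. This is clear if $s\le\beta$, and otherwise $\alpha-s=s/(1-\beta)>\beta$, so that $B<0$.

Let $\eps'>0$ be small and $l=\lfloor\beta L/\lambda\rfloor-1$. Apply Lemma \ref{grow} with $F=\{0\}$ and the linear profile from $f(t)=0$ to $f(\beta)=s$. For $t$ close to $1$ we have $\min\mathcal E=0$. With probability at least $e^{-(1-t)L/3}$ we obtain $\exp\{(1-\beta-s^2/(1-\beta)-\eps')L\}$ sites $y$ with $U_l(y)=sL+O(L^{3/4})$. Condition on the reduced path at level $l$ for the deterministic set containing them.

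For each $y$ fix $y',y''\in D_{l-2}(y)$ at distance more than $r_{l-3}$. By Lemma \ref{GW}(iii), both have height $sL+O(L^{3/4})$ at level $l-5$ w.h.p. Given the reduced path at that level, apply Lemma \ref{grow} independently at $y'$ and $y''$. Use the linear profiles from $f(\beta)=s$ to $f(0)=0$ and to $f(0)=\alpha$ respectively. Thus, with probability at least
\[
\exp\{-((s^2/\beta-\beta)_++B_-+\eps')L\},
\]
the disc $D_{l-1}(y)$ contains an unvisited site and at least $e^{(B_+-\eps')L}$ sites of height $\alpha L+O(L^{3/4})$.

These events are conditionally independent for different $y$. Since $A-B_-=\min(A,1-I)>0$, w.h.p. they occur for at least $e^{(A-B_--3\eps')L}$ sites $y$. This gives $e^{(1-I-4\eps')L}$ sites as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{one2}]
We may assume that $\eps<1-\delta$.

\emph{Case 1: $H'=\{h\in H:d(0,h)=0\}$ is nonempty.} Take $t<\eps/2$ below all positive values of $d$, and put $\gamma=\delta+\eps/2$, $\kappa=0$. We use only the site $y=0$. Choose $\rho=e^{o(L)}$ tending to infinity with $H'\subset D(0,\rho)$.

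We claim that the walk can travel from $0$ to distance $4\rho$, or from any point at that distance to $0$, while avoiding $H'$ and staying in $D(0,8\rho)$, with probability at least $\rho^{-C}$. Let $N$ be a large constant depending on $m$. Among $m+1$ consecutive square rings of width $2N+3$ around $0$, one misses $H$. Since $0$ is connected to infinity off $H$, a path of bounded length joins it off $H$ to a site $v$ at distance more than $N$ from $H$. Some open cone with vertex $v$ and angle $2\pi/(m+1)$ misses $H$. Inside $D(v,N)$ we follow a fixed path. Beyond it, by the invariance principle, the walk doubles or halves its distance to $v$ along the middle of the cone with probability at least $c$. Reaching the cone from another point at distance $4\rho$ costs one more constant factor. This proves the claim.

By Lemma \ref{step}, at constant cost the excursion contains exactly one $(k-1)$-excursion, which we may sample from $\nu_{k-1}$. It reaches $D(0,4\rho)$ with probability at least $c/L$. From distance $4\rho$ it ends without entering $D(0,\rho)$ with probability at least $c/L$. Between these stages we let it travel to $0$, make $\lceil\delta b(e^L,H)L\rceil$ loops in $D_k(0)\setminus H$, and travel back.

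Each loop has probability at least $q-C/L$, where $q=P(T_0<T_H\wedge\sigma(e^{L/2}))\ge1/16$. For $h\in H'$ we have $1-q\ge1/(2\pk(h))$ and $\pk(h)=o(L)$. Hence $\log(q-C/L)\sim\log q$, and the total probability is at least $e^{-(\delta+o(1))L}$.

\emph{Case 2: $d(0,h)>0$ for all $h\in H$.} Let $F'=\{h\in H\cup\{0\}:d(0,h)<1\}$, and let $t$ exceed all values of $d$ below $1$. The $s$-clusters of $F'$, for $0\le s\le t$, form a metric tree with its root at $s=t$. Give it unit resistance per unit length. Ground the root and all leaves other than $0$. Let $v$ be the voltage equal to $1$ at the leaf $0$, and $\mathcal R_t$ the effective resistance. The energy of $v$ is $1/\mathcal R_t$, and $\mathcal R_t\to\mathcal R_1$ as $t\to1$.

First we compare $\mathcal R_1$ with the walk. For a unit current on the tree with $t=1$, let $i_h$ be the current leaving through each grounded leaf, represented by a point $h$. The Green function between leaves, with only the root grounded, is $1-d$. Therefore
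\[
g(x)=L-\pi\pk(x)-\sum_hi_h\big(L-\pi\pk(x-h)\big)
\]
equals $(\mathcal R_1+o(1))L$ at $0$. It is $o(L)$ on $F'\setminus\{0\}$ and on the outer boundary of $D(0,e^{L/2})$. It is harmonic off $F'$, and its mean increment at $0$ is $-\pi$. Optional stopping gives
\begin{equation}\label{GR}
G(e^{L/2},F'\setminus\{0\})=(\mathcal R_1+o(1))L/\pi .
\end{equation}
In particular, $b(e^L,H)\le(\mathcal R_1+o(1))L/\pi$.

Next let $e_-(s)$ and $e_+(s)$ be the energies of $v$ below and above $s$. Let $i(s)$ be its current at $s$ along the branch from $0$ to the root. This current is nonincreasing, since all side branches lead to the ground. Thus $e_-(s)\ge s\,i(s)^2$. The network beyond that point has resistance at most $t-s$ and contains everything above $s$. Thus $e_+(s)\le(t-s)i(s)^2$. It follows that
\begin{equation}\label{energy}
e_+(s)\le\frac{t-s}{t\,\mathcal R_t}.
\end{equation}

Let $\alpha^2=\delta+\eps/2$, and take $t$ so close to $1$ that $\alpha^2\mathcal R_t>\delta\mathcal R_1$ and $1-t<\eps/4$. For the profile $f=\alpha\sqrt{\mathcal R_t}\,v$, (\ref{energy}) gives $\mathcal E(s)\ge(t-s)(1-\alpha^2/t)\ge0$. Also $\mathcal E(0)=t-\alpha^2$. Lemma \ref{grow} produces sites with $(\alpha^2\mathcal R_t+o(1))L^2/\pi$ visits, and proves the claim with $\gamma=(1-t)/2$ and $\kappa=t-\alpha^2-\gamma$.
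\end{proof}

\section{Proof of Theorem \ref{T4}}
\subsection{Reduction of Theorem \ref{T4} to key lemmas}
From now on $L=\log n$ and $\bar k=\lfloor(L-\lambda^3)/\lambda\rfloor$. Resampling excursions changes their durations, so we use a clock that ignores them. If $0\notin D_{\bar k+1}(x)$, let $n_x\ge n$ be the time at which the reduced path for the $\bar k$-excursions at $x$ has made $n$ steps. When we consider the site $x$, all counts, including those at other sites, are taken at time $n_x$. In particular $Z_{\bar k}(x)$ is $\G_{\bar k}(x)$-measurable. Put
\[
W_k(x)=U_k(x)-(L-k\lambda),\qquad A_j(x)=D_{j+1}(x)\setminus D_j(x).
\]

\begin{lem}\label{profile}
The process $\big(-\sqrt{2/L}\,W_{\lfloor sL/\lambda\rfloor}(X_n)\big)_{0<s<1}$ converges in law, for uniform convergence on compact subsets of $(0,1)$, to a normalized Brownian excursion $\mathbf e$.
\end{lem}

\begin{lem}\label{holes}
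W.h.p., for $x=X_n$ and all $j$ with $L/3\le j\lambda\le2L/3$:

(i) if $U_j(x)\ge j\lambda+\lambda^4$, then $A_j(x)\subset R(n)$;

(ii) if $U_j(x)\le j\lambda-\lambda^4$, then $D(x,2r_{j+1})\not\subset R(n)$.
\end{lem}

\begin{proof}[Deduction of Theorem \ref{T4}]
Define $j$ by $r_j<\Delta(n,X_n)\le r_{j+1}$. By Corollary \ref{C1}, $j\lambda/L\to1/2$. Lemma \ref{holes} shows that w.h.p.
\[
U_j(X_n)<j\lambda+\lambda^4,\qquad U_{j-2}(X_n)>(j-2)\lambda-\lambda^4 .
\]
By Lemma \ref{profile}, both $W_j(X_n)$ and $W_{j-2}(X_n)$ differ from $W^*=W_{\lfloor L/(2\lambda)\rfloor}(X_n)$ by $o(\sqrt L)$ in probability. Hence $2j\lambda=L+W^*+o(\sqrt L)$, and
\[
\log\Delta(n,X_n)=j\lambda/2+O(\lambda)=L/4+W^*/4+o(\sqrt L).
\]
Finally $W^*/\sqrt L\Rightarrow-\mathbf e(1/2)/\sqrt2$, and $\mathbf e(1/2)$ has the law of $\chi/2$.
\end{proof}

\subsection{Preparations for the proof of Lemmas \ref{profile} and \ref{holes}}
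Let $n'=\lceil ne^{-\lambda^3/2}\rceil$. Call $x\in\Lambda$ a \emph{candidate} if $0\notin D_{\bar k+1}(x)$, its reduced path avoids $D_{\bar k}(x)$ at times in $[n-n',n]$, and
\[
U_{-1}(x)\ge L-\lambda,\qquad W_k(x)\le3\lambda\quad(-1\le k\le\bar k).
\]
Say that $x$ \emph{beats} $y$ if at time $n_x$ it has more visits than $y$, or has equally many and comes first lexicographically.

\begin{lem}\label{cand}
(i) W.h.p. $X_n$ is a candidate and beats every other site.

(ii) Outside an event of probability $O(n^{-2})$, every candidate $x$ has $n_x\le2n$, and $D_{\bar k}(x)$ is not visited during $[n,n_x]$. In that case a candidate that beats every other site equals $X_n$.
\end{lem}

\begin{proof}
A $\bar k$-excursion lasts more than $n'/L^3$ steps with probability at most $\exp(-ce^{\lambda^3/3})$. So, with probability $1-O(n^{-2})$, the first $L^3$ such excursions at each $x\in\Lambda$ last at most $n'$ steps in total. For a candidate, $n$ then lies in $[n_x-n',n_x]$, and $D_{\bar k}(x)$ is not visited in this interval. This proves (ii).

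For (i), apply (\ref{tail}) with $u=L-k\lambda+3\lambda$ to $O(L^2e^{L-k\lambda+\lambda})$ discs $D_{k-1}(x)$ covering $\Lambda$. It follows that w.h.p., at time $n$,
\begin{equation}\label{barrier}
U_k(x)\le L-k\lambda+3\lambda\quad\text{for all }x\in\Lambda,\ -1\le k\le\bar k .
\end{equation}

Next we show that w.h.p.
\begin{equation}\label{maxlow}
\sqrt{\pi M_0(n)}\ge L-\lambda .
\end{equation}
Run planar Brownian motion $B$ until it leaves the unit disc. Let $\mu(\epsilon)$ be its largest occupation time of a disc of radius $\epsilon$, divided by $\pi\epsilon^2$. By \cite[Theorem 1.1]{R2}, the family
\[
\sqrt{\mu(\epsilon)}-\sqrt{2/\pi}\,\big(\log\epsilon^{-1}-\tfrac12\log\log\epsilon^{-1}\big)
\]
is tight. Rescale the unit disc to radius $\sqrt n/L$. W.h.p., by time $n/2$ the Brownian motion has then spent time at least $L^8(L-C\log L)^2/2$ in some disc of radius $L^4$.

Apply the coupling of \cite{KMT} to the two independent diagonal coordinates of $S$. It gives $\sup_{t\le n}|S_{\lfloor t\rfloor}-B_{t/2}|\le CL$ w.h.p. The walk therefore spends at least twice that time in the concentric disc of radius $L^4+CL$. This disc has $\pi L^8(1+O(L^{-3}))$ sites, and (\ref{maxlow}) follows.

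Let $\rho=\sqrt n\,e^{-\lambda^3/8}$ and $n''=\lceil ne^{-\lambda^2}\rceil$. W.h.p. $|S_{n''}|\ge\sqrt n\,e^{-\lambda^2}$. From there the walk reaches $D(0,\rho)$ before $\tau$ with probability $O(1/\lambda)$. Thus w.h.p. $D(0,\rho)$ is not visited during $[n'',n]$. By time reversal, w.h.p. $D(S_n,\rho)$ is not visited before $n-n''$.

By (\ref{barrier}) with $2n''$ in place of $n$, the local times accumulated in $[0,n'']$ and in $[n-n'',n+n']$ satisfy $\sqrt{\pi K}\le L-\lambda^2/2$ w.h.p. In view of (\ref{maxlow}), $X_n$ lies in neither disc, and no site of $D(S_n,\rho)$ catches up with it by time $n+n'$. Moreover, w.h.p. the walk stays in $D(S_n,\rho/2)$ during $[n-2n',n+n']$. The bound on durations now gives $n_{X_n}\le n+n'$. The counts at $X_n$ are the same at times $n$ and $n_{X_n}$, and (i) follows from (\ref{barrier}) and (\ref{maxlow}).
\end{proof}

\begin{lem}\label{gff}
Let $L/4\le k\lambda\le L$ and $\sqrt{\lambda z}\le(k-2)\lambda$. For large $L$, $z$ independent excursions of law $\nu_k$ leave a site of $D_k(0)$ unvisited with probability at least $1/5$.
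\end{lem}

\begin{proof}
Identify the complement of $D_{k+1}(0)$ to one vertex, and give all edges unit conductance. Let $\varphi$ be the Gaussian free field pinned at this vertex. Run the continuous-time walk from it until its local time there is $t$, where local time means occupation time divided by degree. By \cite[Theorem 3.1]{Zhai}, the field of local times is stochastically dominated by $\frac12(\varphi+\sqrt{2t})_+^2$. Choose $4\pi t=(k-1)^2\lambda^2$.

In this normalization, the maximum of the zero-boundary field on a square of side $N$ is $\sqrt{2/\pi}\log N+O(\log\log N)$ w.h.p. \cite{BZ}. On a square of side $\lfloor r_k\rfloor$ inside $D_k(0)$, write $\varphi$ as such a field plus an independent centered Gaussian field. The latter is nonpositive at the minimizer of the former with probability at least $1/2$. Since $\lambda\gg\log L$, we have $\min_{D_k(0)}\varphi\le-\sqrt{2t}$ with probability at least $1/4$. So $D_k(0)$ is left uncovered with at least that probability.

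The effective conductance between $D_k(0)$ and the boundary vertex is $(4\pi/\lambda)(1+O(\eta))$. The number of excursions from that vertex that reach $D_k(0)$ is thus Poisson with mean $(k-1)^2\lambda(1+O(\eta))$, and it exceeds $z$ w.h.p. Their parts after entrance into $D_k(0)$ are independent. Each has law $(1+O(\eta))\nu_k$, by the argument of Lemma \ref{step} started at radius $\sqrt{r_kr_{k+1}}$. Since $z\eta\to0$, the lemma follows.
\end{proof}

Let $0\le l<k$ with $L-k\lambda\ge L^{1/3}$. For integers $z_l,\dots,z_k$ write $u_i=\sqrt{\lambda z_i}$ and $w_i=u_i-(L-i\lambda)$. Call the sequence \emph{tame} if $|w_i|\le(L-i\lambda)/2$ and $|w_i-w_{i-1}|\le\lambda^3$ throughout.

\begin{lem}\label{gauss}
Let $B$ be a Brownian bridge on $[l\lambda,k\lambda]$ from $u_l$ to $u_k$, with variance $1/2$ per unit time. Let $\hat Z_i$ be the nearest integer to $B(i\lambda)_+^2/\lambda$. Uniformly over tame sequences,
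\[
\prod_{i=l+1}^kp_1(z_i,z_{i-1})=(1+o(1))\,\frac{z_k^{1/4}z_l^{-3/4}}{2\sqrt{\pi(k-l)}}\,e^{-\frac{(u_k-u_l)^2}{(k-l)\lambda}}\,P(\hat Z_i=z_i\text{ for }l<i<k).
\]
\end{lem}

\begin{proof}
Put $y_i=\sqrt{z_i}$ and $v_i=y_{i-1}-y_i$. Stirling's formula, applied to $p_1(z,z')=\frac z{z+z'}\binom{z+z'}z2^{-z-z'}$, gives
\[
p_1(z_i,z_{i-1})=\Big(\frac{y_i}{y_{i-1}}\Big)^{1/2}\frac1{2y_{i-1}}\,\frac{e^{-v_i^2}}{\sqrt\pi}\,\exp\Big(O\Big(\frac{1+v_i^4}{y_i^2}\Big)\Big).
\]
For a tame sequence, $|v_i|\le\lambda^3$ and $\sum_iy_i^{-2}=O(L^{-1/3})$. The errors therefore multiply to $1+o(1)$, and the first factors telescope.

It remains to compare the Gaussian density with its integral over the intervals $[\sqrt{z_i-1/2},\sqrt{z_i+1/2}]$, $l<i<k$. Their lengths are $(1+O(y_i^{-4}))/(2y_i)$. Choose $y_i+\xi_i$ independently and uniformly in them. Then $|\xi_i|\le C/y_i$ and $|E\xi_i|\le C/y_i^3$. The log density changes by $\sum_ic_i\xi_i+O(\sum_iy_i^{-2})$, where $|c_i|\le4\lambda^3$. Since $Ee^{c_i\xi_i}=1+O(\lambda^6/y_i^2)$, the average density changes by a factor $1+o(1)$.
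\end{proof}

Call an event attached to $x$ \emph{rare} if the probability that it occurs and $x$ is a candidate is at most $n^{-1}e^{-c\lambda^4}$, uniformly in $x$. A union of $L^C$ rare events is rare. Since $\#\Lambda\le CL^2n$, the expected number of candidates at which a rare event occurs tends to $0$. Define two windows of levels,
\[
J^-=\{k:L^{1/3}\le k\lambda\le2L^{1/3}\},\qquad J^+=\{k:L^{1/3}\le L-k\lambda\le2L^{1/3}\}.
\]

\begin{lem}\label{rare}
The following events are rare. In (b)--(d), $2\le j\le\bar k-2$.
\begin{itemize}
\item[(a)] $|W_k(x)-W_l(x)|\ge\lambda^2\sqrt{(k-l)\lambda}$ for some $-1\le l<k\le\bar k$.
\item[(b)] $W_j(x)\le-\lambda^4$, and $U_{-1}(y)\ge L-\lambda$ for some $y\in A_j(x)$.
\item[(c)] $U_j(x)\ge j\lambda+\lambda^4$, and $U_{-1}(y)=0$ for some $y\in A_j(x)$.
\item[(d)] $j\lambda\ge L/3$, $U_j(x)\le j\lambda-\lambda^4$, and $D(x,2r_{j+1})\subset R(n_x)$.
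\item[(e)] $W_k(x)\ge-\lambda^6$ for all $k\in J^+$, or for all $k\in J^-$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{crude}) and Lemma \ref{cand}(ii), we may restrict every height appearing in a calculation to be at most $L^2$. We do so without showing it in the notation. If $x$ is a candidate, then
\[
\Xi=\exp\{2U_{-1}(x)-2U_{\bar k}(x)-2L+3\lambda^3\}\ge1 .
\]
Lemma \ref{GW}(ii) gives $E\Xi\le n^{-1}e^{C\lambda^3}$.

(a) Let $T=(k-l)\lambda$ and $\theta=\pm\lambda^2/\sqrt T$. Apply Lemma \ref{GW}(ii) with parameter $2+\theta$ between $k$ and $l$, and with parameter $2$ on the other stretches. This gives
\[
E\big[\Xi e^{\theta(W_l(x)-W_k(x))}\big]\le n^{-1}e^{C\lambda^3+\theta^2T/2}.
\]
Chebyshev's inequality yields the bound $n^{-1}e^{C\lambda^3-\lambda^4/2}$. From now on we may assume that (a) does not occur. In particular, $|U_{j+2}(x)-U_j(x)|\le\lambda^3$.

(b), (c) For $y\in A_j(x)$ and $\theta=\pm2$ we claim that
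\begin{align}
E\big[\Xi e^{\theta(U_{j-2}(y)-U_{j+2}(x))}\big]&\le n^{-1}e^{C\lambda^3},\label{j1}\\
E\big[\Xi e^{\theta(U_{-1}(y)-U_{j+2}(x))}\big]&\le n^{-1}e^{j\lambda+C\lambda^3}.\label{j2}
\end{align}
The discs $D_{j-1}(x)$ and $D_{j-1}(y)$ are disjoint. Given their joint reduced path at level $j-2$, the increments from level $j-2$ to level $-1$ at $x$ and at $y$ are independent. Each one that is present contributes at most $e^{j\lambda+C\lambda}$. Next condition on $\G_{j+2}(x)$. The increments from $U_{j+2}(x)$ to $U_{j-2}(x)$ and to $U_{j-2}(y)$ together contribute $e^{C\lambda}$, by the Cauchy--Schwarz inequality and Lemma \ref{GW}(ii). The stretch from $\bar k$ to $j+2$ contributes $e^{L-j\lambda+C\lambda}$. This proves the claim.

In case (b), $U_{-1}(y)-U_{j+2}(x)\ge j\lambda+\lambda^4/2$. In case (c), the negative of this difference satisfies the same bound. By (\ref{j2}), each $y$ contributes at most $n^{-1}e^{-j\lambda-\lambda^4+C\lambda^3}$. There are $O(e^{(j+1)\lambda})$ sites $y$.

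(d) Fix $\lfloor\lambda^4\rfloor$ sites $y_i\in A_j(x)$ at mutual distances greater than $r_j$. By (\ref{j1}), outside a rare event we have $U_{j-2}(y_i)\le j\lambda-\lambda^4/3$ for all $i$. Condition on the joint reduced path at level $j-2$ for $x$ and all the $y_i$. By Lemma \ref{GW}(i), (iii) and Lemma \ref{gff}, each $D_{j-3}(y_i)$ contains an unvisited site with probability at least $1/6$. These events and $\Xi$ are conditionally independent. The remaining probability is therefore at most $(5/6)^{\lfloor\lambda^4\rfloor}E\Xi$.

(e) Let $l<k$ be the ends of the window. If $x$ is a candidate and (a) fails, its counts in the window are tame. Apply Lemmas \ref{GW}(i) and \ref{gauss}. The bridge must stay, at the times $i\lambda$, in prescribed intervals of length $2\lambda^6$. Divide its time interval into blocks of $\lceil\lambda^{11}\rceil$ levels. Except in the last two blocks, its value at the end of a block has conditional variance at least $\lambda^{12}/4$ given the preceding blocks. So the confinement probability is at most $\exp(-cL^{1/3}/\lambda^{12})\le e^{-L^{1/4}}$.

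The factor preceding this probability in Lemma \ref{gauss}, multiplied by $e^{2(u_l-u_k)}$ and summed over $z_l$, is at most $L^Ce^{(k-l)\lambda}$. Use Lemma \ref{GW}(ii) outside the window. The expectation of $\Xi$ on our event is then at most $n^{-1}\exp(C\lambda^3-L^{1/4})$.
\end{proof}

\subsection{Proof of Lemmas \ref{profile} and \ref{holes}}

\begin{proof}[Proof of Lemma \ref{holes}]
By Lemma \ref{cand}, w.h.p. $x=X_n$ is a candidate and $R(n_x)$ agrees with $R(n)$ in $D_{\bar k}(x)$. Apply Lemma \ref{rare}(c) and (d).
\end{proof}

\begin{proof}[Proof of Lemma \ref{profile}]
Consider the levels $k$ with $-L^{1/4}\le W_k(x)\le-\lambda^6$. Let $k^+$ be the largest such level in $J^+$, and $k^-$ the smallest in $J^-$. Call $x$ a \emph{leader} if:
\begin{itemize}
\item $x$ is a candidate, $k^\pm$ exist, and $(Z_k(x))_{k^-\le k\le k^+}$ is tame;
\item $x$ beats every site outside $D_{k^++1}(x)$ and every other site of $D_{k^-}(x)$.
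\end{itemize}
A leader is not required to beat the sites in between. Let $\mathcal L$ be the set of leaders. Let $\mathcal L'$ consist of the leaders with $W_k(x)\le-\lambda^4$ for all $k^-\le k\le k^+$.

If the event in Lemma \ref{rare}(a) fails at a candidate, then its counts are tame at all levels with $L-k\lambda\ge L^{1/3}$, and $|W_k(x)|\le L^{1/4}$ in both windows. Lemmas \ref{cand}(i) and \ref{rare}(a), (e) therefore give
\begin{equation}\label{l1}
P(X_n\in\mathcal L)\to1 .
\end{equation}
If $x\in\mathcal L'$ fails to beat some site, that site lies in $A_j(x)$ with $k^-\le j\le k^+$, and the event in Lemma \ref{rare}(b) occurs. Together with Lemma \ref{cand}(ii), this gives
\begin{equation}\label{l2}
E\,\#(\mathcal L'\setminus\{X_n\})\to0 .
\end{equation}

We next find the law of the counts at a leader. Fix $x$ and values of $k^\pm$, $Z_{k^\pm}(x)$ and $K(x)$. The event that $x$ is a leader with these values is the intersection of three events:
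\begin{itemize}
\item an event in $\G_{k^+}(x)$, concerning the levels $k\ge k^+$ and the path outside $D_{k^++1}(x)$;
\item the event that the counts between $k^+$ and $k^-$ are tame and satisfy $W_k(x)\le3\lambda$;
\item an event determined by the list of $k^-$-excursions at $x$, concerning the levels $k\le k^-$ and the visits to $D_{k^-}(x)$.
\end{itemize}
Here fixing $K(x)$ turns the comparisons with outside sites into a condition on $\G_{k^+}(x)$ alone.

Apply Lemmas \ref{GW}(i) and \ref{gauss}. Their errors are multiplicative, so they survive conditioning on this intersection. Up to a uniform factor $1+o(1)$, the conditional law of the intermediate counts is that of $(\hat Z_k)$ conditioned on the second event. Denote that event for $(\hat Z_k)$ by $\mathcal A$.

Let $\hat W(s)=B(s)-(L-s)$. This is a Brownian bridge of duration $T\sim L$, with end values $-\omega,-\omega'$, where $\omega,\omega'\in[\lambda^6,L^{1/4}]$. By reflection, uniformly for $|a|\le2\lambda^4$,
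\begin{equation}\label{wall}
P(\max\hat W<a)=1-e^{-4(\omega+a)(\omega'+a)/T}=(1+o(1))\frac{4\omega\omega'}T\ge\frac1L .
\end{equation}
By Gaussian tail bounds, outside an event of probability $L^{-2}$ the sequence $(\hat Z_k)$ is tame, rounding changes each height by at most $1$, and $\hat W$ oscillates by at most $\lambda^2$ between consecutive levels. Outside that event,
\[
\{\max\hat W<-2\lambda^4\}\subset\mathcal A\subset\{\max\hat W<\lambda^4\}.
\]
By (\ref{wall}), conditioning on $\mathcal A$ and conditioning on $\{\max\hat W<-2\lambda^4\}$ give laws at total variation distance $o(1)$. Under the latter law, $\sqrt{2/T}\,(-2\lambda^4-\hat W)$, with time rescaled to $[0,1]$, is a three-dimensional Bessel bridge whose end values tend to $0$. It converges to $\mathbf e$.

All these estimates are uniform in $x$ and in the values fixed above, so we may sum over them. Write $w_x$ for the process of the lemma at the site $x$, restricted to a compact subinterval of $(0,1)$. For every bounded uniformly continuous functional $\Psi$ we obtain
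\begin{equation}\label{l3}
E\,\#(\mathcal L\setminus\mathcal L')=o(E\,\#\mathcal L),\qquad E\sum_{x\in\mathcal L}\Psi(w_x)=\big(E\Psi(\mathbf e)+o(1)\big)E\,\#\mathcal L .
\end{equation}
By (\ref{l2}), $E\,\#\mathcal L'\le1+o(1)$. The first relation in (\ref{l3}) then gives $E\,\#\mathcal L\le1+o(1)$. With (\ref{l1}), this shows that $E\,\#\mathcal L\to1$ and $E\,\#(\mathcal L\setminus\{X_n\})\to0$. The second relation in (\ref{l3}) now yields $E\Psi(w_{X_n})\to E\Psi(\mathbf e)$.
\end{proof}

\end{document}
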